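\documentclass[12pt,fleqn,a4paper]{article}
\usepackage{geometry,amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newcommand{\eps}{\varepsilon}

\begin{document}
\begin{center}
\Large Chaos in the fractional Vallis system for El-Ni\~{n}o\\ at total order less than one
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The Vallis system is a Lorenz-type model of El-Ni\~{n}o with a wind parameter $p$. Simulations of its incommensurate fractional version have found chaos down to the total order $\alpha_1+\alpha_2+\alpha_3=2.71$. In the present article we prove that this system is chaotic at total orders less than $1$. The result holds for every value of the parameter $C$, for small $\alpha_1,\alpha_2$, for large coupling $B$, and for $p$ in an explicit interval.

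We construct bounded solutions which follow any prescribed sequence of two symbols. These give positive entropy and a positive Lyapunov exponent. The proof is analytic and uses no numerical computation.
\end{abstract}

\section{Introduction}
El-Ni\~{n}o is a warming of the eastern equatorial Pacific which returns at irregular intervals. Vallis \cite{V1,V2} attributed this irregularity to chaos in a system of three differential equations. It differs from the Lorenz system by a constant term, proportional to a parameter $p$, which represents the mean wind.

For the integer order system, Garay and Indig \cite{GI} have given a computer-assisted proof of topological horseshoes. Borghezan and Rech \cite{BR} have mapped the chaotic and periodic regions numerically.

The fractional system has been simulated by Alkahtani and Atangana \cite{AA}, and Das and Yadav \cite{DY} have studied its stability, control and synchronization. The closest work is that of Deshpande and Daftardar-Gejji \cite{DD}, who asked how far the total order $\Sigma=\alpha_1+\alpha_2+\alpha_3$ can be lowered before chaos is lost. For $B=105$, $C=4$, $p=0.35$ their simulations give $2.925$ in the commensurate case and $2.71$ in the incommensurate case. We know of no lower published value for this system, and of no published proof of its chaos at a non-integer order. For the Chen system, simulated chaos has been reported at total order $0.3$ \cite{LC}, but the frequency domain approximation used there can produce spurious chaos \cite{TH}.

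In the present article we prove that the Vallis system is chaotic at total orders $\Sigma<1$. The parameter $C$ is arbitrary, so the value $C=4$ of \cite{DD} is allowed, while $B$ and $|p|$ are large. The chaotic solutions do not switch between two lobes as in the Lorenz attractor. The current $x$ keeps one sign and consists of short pulses, and the gaps between pulses can be made long or short at will.

Several known ideas enter the proof. Between pulses the solutions follow a repelling branch, so they are canards \cite{BCDD}. Chaotic canards of ordinary differential equations are treated topologically in \cite{PPZ}. Our nested interval argument is a shooting method in the spirit of Hastings and Troy \cite{HT}. We expand a fractional derivative at order zero, as Chen and Weth \cite{CW} do for the Laplacian. The law governing a single pulse turns out to be the final size relation of Kermack and McKendrick \cite{KM}.

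The article is organized as follows. Section \ref{prelim} fixes definitions and notations. Section \ref{anal} states the main theorem, rescales the system and bounds its solutions. Section \ref{limit} analyzes the limit of small $\alpha_1+\alpha_2$. Section \ref{incom} constructs the chaotic solutions. Section \ref{concl} contains the conclusions.

\section{Preliminaries and Notations}\label{prelim}
For $\beta>0$ let $k_\beta(t)=t^{\beta-1}/\Gamma(\beta)$ if $t>0$, and $k_\beta(t)=0$ otherwise.

\begin{defn}[\cite{P}]
The fractional integral of order $\beta>0$ is $I^\beta g(t)=\int_0^tk_\beta(t-r)g(r)\,dr$, and $I^0g=g$. For $0<\beta<1$, a function $u$ has the Caputo derivative $D^\beta u=g$ if $g$ is continuous and $u=u(0)+I^\beta g$.
\end{defn}

A Caputo system is thus a system of Volterra equations. For a polynomial right-hand side, its solution is unique, continues as long as it stays bounded, and depends continuously on the initial point on compact intervals of existence \cite[Chapters 12, 13]{GLS}.

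\textbf{Throughout, we extend $u$ to $t<0$ by the constant $u(0)$, and $D^\beta u$ by $0$.}

\begin{defn}\label{chaos}
A system is \textit{chaotic} if there are $\delta,H>0$ and a uniformly bounded family of solutions on $[0,\infty)$, indexed by $\omega\in\{0,1\}^{\mathbb N}$, with the following property. If two indices differ in one of the first $N$ places, then the two solutions are more than $\delta$ apart at some time in $[0,HN]$.
\end{defn}

There are then $2^N$ distinguishable solutions on $[0,HN]$, so the entropy defined by separated trajectories is at least $(\log2)/H$. As in \cite{DD}, the \textit{critical value} $\Sigma_{cr}$ is the largest number such that the system is not chaotic for any orders with $\Sigma\le\Sigma_{cr}$.

For $0<\beta<1$ and a test function $\varphi$ we write
\[
\nu_\beta(s)=\frac{\beta s^{-1-\beta}}{\Gamma(1-\beta)},\qquad
D_*^\beta\varphi(r)=-\int_0^\infty\varphi'(r+s)k_{1-\beta}(s)\,ds .
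\]
The function $D_*^\beta\varphi$ is integrable with integral $0$. It vanishes to the right of the support of $\varphi$, and equals $-\int\varphi(t)\nu_\beta(t-r)\,dt$ to the left of it. It tends to $-\varphi'$ in $L^1$ as $\beta\to1$.

\begin{lem}\label{basic}
Let $0<\beta<1$ and $D^\beta u=g$ on $[0,t_1]$.
\begin{enumerate}
\item[(a)] For $s<t\le t_1$,
\[
|u(t)-u(s)|\le3(t-s)^\beta\sup|g|,\qquad \Big|\int_s^tg\Big|\le3(t-s)^{1-\beta}\sup|u| .
\]
\item[(b)] $\int g\varphi=\int u\,D_*^\beta\varphi$ for $\varphi\in C_c^\infty(-\infty,t_1)$.
\item[(c)] $g(t)=\lim_{h\downarrow0}\int_h^\infty(u(t)-u(t-s))\nu_\beta(s)\,ds$ for $0<t\le t_1$.
\end{enumerate}
\end{lem}
\begin{proof}
The function $r\mapsto k_\beta(t-r)-k_\beta(s-r)$ has integral $0$ and $L^1$ norm $2(t-s)^\beta/\Gamma(1+\beta)\le3(t-s)^\beta$. Together with $I^1g=I^{1-\beta}(u-u(0))$ this gives (a). Differentiating the same identity gives (b). Part (c) is Marchaud's formula, see \cite[\S13.1]{SKM} and \cite{Va}.
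\end{proof}

\section{Analysis of fractional order Vallis system}\label{anal}
The fractional Vallis system is
\begin{equation}\label{vallis}
D^{\alpha_1}x=By-C(x+p),\qquad D^{\alpha_2}y=xz-y,\qquad D^{\alpha_3}z=-xy-z+1 .
\end{equation}
Here $x$ is the current, $y$ and $z$ describe the temperatures, $B$ measures the air-sea coupling, and $C$ is a friction parameter. Put
\[
a=\alpha_1+\alpha_2,\qquad \Sigma=a+\alpha_3,\qquad q=C^2p^2B^{-1-a/\Sigma}.
\]

\begin{thm}\label{main}
There is an absolute constant $a_0>0$ with the following property. For all $C>0$ and all $\alpha_1,\alpha_2>0$ with $a<a_0$, there exist $\kappa>0$ and $B_0$ such that system \eqref{vallis} is chaotic whenever
\begin{equation}\label{window}
1-\kappa\le\Sigma\le1,\qquad B\ge B_0,\qquad 1+19a\le q\le1+20a .
\end{equation}
In particular, for every $C>0$ there are $B$ and $p$ for which $\Sigma_{cr}<1$.
\end{thm}

The proof is completed in Section \ref{incom}. By the symmetry $(x,y,p)\mapsto(-x,-y,-p)$ we may take $p>0$.

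\subsection{Rescaled system}
Let $\eps=B^{-1/\Sigma}$, $\eps_1=C\eps^{\alpha_1}$, $\eps_2=\eps^{\alpha_2}$, $\eps_3=\eps^{\alpha_3}$ and $y_0=Cp/B$. Then $y_0^2=q\eps_3$. The substitution
\[
x(\eps t)=X(t)/y_0,\qquad y(\eps t)=y_0\big(1+\eps_2Y(t)/q\big),\qquad z(\eps t)=\eps_3Z(t)
\]
turns \eqref{vallis} into
\begin{equation}\label{scaled}
\begin{split}
D^{\alpha_1}X&=Y-\eps_1X,\\
D^{\alpha_2}Y&=XZ-q-\eps_2Y,\\
D^{\alpha_3}Z&=1-X+f,\qquad f=-\eps_3Z-\eps_2XY/q .
\end{split}
\end{equation}
We use only the initial points $(X,Y,Z)(0)=(1,\eps_1,\theta)$ with $0\le\theta\le1$. If we set $f=0$ for $t<0$, the first and third equations hold for $t<0$ as well.

The first two equations give
\begin{equation}\label{volt}
(1+\eps_1I^{\alpha_1})(X-1)=I^a(XZ-q-\eps_2Y).
\end{equation}
The operator $1+\eps_1I^{\alpha_1}$ is invertible on continuous functions and commutes with $I^a$. Hence $D^aX$ and $D^{\alpha_2}X$ exist, and for $t>0$
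\begin{equation}\label{Xeq}
D^aX=XZ-q-\eps_2Y-\eps_1D^{\alpha_2}X .
\end{equation}
Substituting $Y=D^{\alpha_1}X+\eps_1X$ and using Lemma \ref{basic}(c), we get
\begin{equation}\label{march}
\int_0^\infty\big(X(t)-X(t-s)\big)\nu(s)\,ds=(Z-\eps_1\eps_2)X-q,
\end{equation}
where $\nu=\nu_a+\eps_1\nu_{\alpha_2}+\eps_2\nu_{\alpha_1}$ is positive and strictly decreasing.

Let $T$ be the first zero of $X$. If there is none, let $T$ be the end of the maximal interval of existence. Define the \textit{mass}
\[
m(t)=\int_0^{\min(t,T)}X(r)\,dr .
\]

\begin{lem}\label{zero}
If $X(T)=0$, then $\int_{-\infty}^TX(r)\nu(T-r)\,dr=q$, and $X$ takes negative values in every interval $(T,T+h]$.
\end{lem}
\begin{proof}
The identity is \eqref{march} at $t=T$. Suppose that $X\ge0$ on $[T,T+h]$, and let its maximum there be attained at $t>T$. Since $\nu$ is strictly decreasing, the left side of \eqref{march} is at least
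\[
X(t)\int_{t-T}^\infty\nu-\int_{-\infty}^TX(r)\nu(t-r)\,dr>X(t)\int_h^\infty\nu-q .
\]
Thus $(Z(t)-\eps_1\eps_2)X(t)>X(t)\int_h^\infty\nu$. This is impossible for small $h$, because $X(t)\ge0$ and $\int_h^\infty\nu\to\infty$.
\end{proof}

\subsection{Bounds on solutions}
Fix the absolute constants $\eta=e^{-50}$ and $Z_*=300/(1-e^{-\eta})$.

\begin{lem}\label{bounds}
Given $C$ and $\alpha_1,\alpha_2$ with $a\le1/20$, there are $K$, $B_0$ and $\kappa\in(0,a)$ such that the following holds under \eqref{window}. Suppose that the solution exists on $[0,t_1]$, that $t_1\le T$, and that $m(t)-m(t-100)\ge\eta$ for $100\le t\le t_1$. Then on $[0,t_1]$
\begin{equation}\label{bd}
X\le K,\qquad |Y|\le K,\qquad |Z|\le Z_*,
\end{equation}
\begin{equation}\label{small}
|f|+\eps_2|Y|+\eps_1K\le a^2 .
\end{equation}
Moreover, for $0\le s\le t\le\min(t_1,s+100)$,
\begin{equation}\label{ode}
\Big|Z(t)-Z(s)e^{m(s)-m(t)}-q\int_s^te^{m(r)-m(t)}dr\Big|\le a .
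\end{equation}
\end{lem}
\begin{proof}
Put $c_1=3Z_*+13$, define $h$ by $3(c_1+1)h^{\alpha_1}=1/2$, and let $K=1+2c_1(2+3Z_*)/h$. By continuity it suffices to assume \eqref{bd} on some $[0,t_2]\subset[0,t_1]$ and to deduce \eqref{small}, \eqref{ode} and the strict form of \eqref{bd} there. Note that $1\le q\le2$ and $\alpha_3\ge1/2$. The $\eps_i$ tend to $0$ as $B\to\infty$, uniformly in $\Sigma$, so \eqref{small} holds for large $B_0$.

Let $A=\max_{[0,t_2]}X\ge1$. The third and first equations of \eqref{scaled} and Lemma \ref{basic}(a) give
\[
\int_{t-1}^tX\le2+3Z_*,\qquad\Big|\int_{t-1}^tY\Big|\le3A+1 .
\]
Since $|D^{\alpha_2}Y|\le Z_*A+3$, the same lemma yields $|Y|\le c_1A$. Hence $|D^{\alpha_1}X|\le(c_1+1)A$. Comparing $X(t)$ with its mean over $[t-h,t]$, we get $A\le(2+3Z_*)/h+A/2$. Thus $X<K$ and $|Y|<K$.

Next let $\beta=1-\Sigma$. The third equation gives $I^\beta(Z-\theta)=I^{1-a}(1-X+f)$, and so by \eqref{volt}
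\[
I^\beta(Z-\theta)=I^1(q-XZ+\eps_2Y)+\eps_1I^{1-\alpha_2}(X-1)+I^{1-a}f .
\]
Take increments between $s$ and $t$. By Lemma \ref{basic}(a), the increment on the right differs from $\int_s^t(q-XZ)$ by an amount which tends to $0$ uniformly as $B\to\infty$.

Put $\Delta(r)=Z(t-r)-Z(s-r)$. The increment on the left is $\Delta(0)$ if $\beta=0$, and $\int_0^\infty k_\beta\Delta$ otherwise. We have $|\Delta(r)-\Delta(0)|\le6(K+2)\sqrt r$ for $r\le1$, and $|\int_1^R\Delta|\le200Z_*$ for all $R\ge1$. Splitting the integral at $1$ and applying the second mean value theorem to the outer part, we get
\[
\int_0^\infty k_\beta\Delta=\frac{\Delta(0)}{\Gamma(1+\beta)}+O\Big(\frac{K+Z_*}{\Gamma(\beta)}\Big).
\]
This tends to $\Delta(0)$ uniformly as $\beta\to0$.

Therefore, for small $\kappa$ and large $B_0$, the function $W(t)=Z(s)+\int_s^t(q-XZ)$ satisfies $|W-Z|\le a/2$. Now $(We^m)'=(q+X(W-Z))e^m$ and $\int_s^tX(r)e^{m(r)-m(t)}dr\le1$, which gives \eqref{ode}. Finally, \eqref{ode} shows that $|Z(t)|\le202$ for $t\le100$, and $|Z(t)|\le e^{-\eta}Z_*+201$ for $t\ge100$. Both bounds are less than $Z_*$.
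\end{proof}

We call the parameters \textit{regular} if $a\le1/20$ and \eqref{window} holds with these $\kappa$ and $B_0$. We write $q=1+aQ$, so that $19\le Q\le20$.

\section{Small order limit}\label{limit}
We first describe the mechanism informally. For small $a$, the graph of $Z$ is a sawtooth. It rises with slope $1$ and drops at each pulse of $X$. On the rising parts $X(1-Z)\approx aG$, where $G$ is a logarithmic memory of the earlier pulses. So $Z$ can cross the level $1$ with $X>0$ only if $G$ vanishes at the crossing. Two very different sizes of the preceding pulse meet this condition, and they provide the two symbols.

To make this precise, define the \textit{markers} and the \textit{gaps} by
\[
\tau_0=0,\qquad\tau_{n+1}=\min\{t:\ m(t)-m(\tau_n+\eta)=\eta\},\qquad d_n=\tau_n-\tau_{n-1},
\]
with $\min\emptyset=\infty$. A finite marker is at most $T$. A gap is \textit{short} if it lies in $[1.01,5]$ and \textit{long} if it lies in $[10,30]$. Let $\Theta=[1-e^{-18},1-e^{-22}]$.

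\begin{defn}
A solution is \textit{$n$-admissible} if $\theta\in\Theta$ and, for $1\le k\le n$, the gap $d_k$ is long when $k$ is odd, and long or short when $k$ is even.
\end{defn}

For such a solution, every interval of length $100$ in $[0,\tau_n+40]$ contains some $[\tau_{k-1},\tau_k]$. Hence Lemma \ref{bounds} applies, and the solution exists on $[0,\min(T,\tau_n+40)]$. In particular $X(T)=0$ if $T\le\tau_n+40$.

\begin{prop}\label{step}
There is $a_0\in(0,1/20)$ such that, for regular parameters with $a<a_0$, every $n$-admissible solution has the following properties.
\begin{enumerate}
\item[(P1)] If $n\ge1$, then $m(\tau_n+\eta/2)-m(\tau_n)\ge\eta$, and
\[
0<Z(t)-(t-\tau_{n-1})<1\quad\text{for }\ \tau_{n-1}+\eta\le t\le\tau_n-\eta .
\]
\item[(P2)] If $d_{n+1}\le35$, then $\tau_{n+1}<T$.
\item[(P3)] If $d_n\in\{1.01,30\}$, or if $n=0$ and $\theta=1-e^{-22}$, then $d_{n+1}<1.01$.
\item[(P4)] If $d_n\in\{5,10\}$, or if $n=0$ and $\theta=1-e^{-18}$, then $d_{n+1}>35$.
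\end{enumerate}
\end{prop}

The rest of this section proves the proposition by contradiction.

\subsection{The limit profile}
Suppose that there are regular parameters with $a_j\to0$ and $n_j$-admissible solutions which violate one of (P1)--(P4). For each solution take $n_j$ as small as possible. Then (P1) holds at all smaller indices.

Shift time so that the marker $\tau_{n_j}$ is at $0$, and normalize $m_j(0)=0$. The $j$th solution now starts at a time $b_j\le0$, and $T_j\ge0$. Passing to a subsequence, we may assume the following.
\begin{itemize}
\item The sequence $n_j$ is constant or tends to infinity.
\item $Q_j\to Q$, $\theta_j\to\theta$, $b_j\to b\in[-\infty,0]$ and $\min(T_j,40)\to T$.
\item Each marker, counted backwards from $0$, converges. We call the limits markers too. The earliest one is $b$ if $b$ is finite.
\end{itemize}
The third equation of \eqref{scaled}, Lemma \ref{basic}(a) and \eqref{small} give, for $s<t\le40$,
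\begin{equation}\label{mass}
|m_j(t)-m_j(s)-(t-s)|\le c\,(1+\sqrt{t-s})+a_j^2(t-s),
\end{equation}
with an absolute constant $c$. By Helly's theorem we may assume that $m_j\to m$ at the continuity points of a nondecreasing, right-continuous function $m$ on $(-\infty,40)$. We also write $m$ for its measure, and call an interval \textit{free} if it has no mass.

Let $\gamma$ be Euler's constant and $L=Q+\gamma$, so that $19<L<21$. On free open intervals define
\begin{equation}\label{G}
G(t)=\lim_{R\to\infty}\Big(\int_{(t-R,t)}\frac{dm(r)}{t-r}-\log R\Big)-L .
\end{equation}
From now on the letter $z$ denotes the limit of $Z_j$.

\begin{lem}\label{profile}
Along a subsequence, there is a constant $c_0$ such that $z(t)=t-m(t)+c_0$ has the following properties.
\begin{enumerate}
\item[(i)] $z$ is positive and bounded, $z=\theta$ for $t\le b$, and $[T,40)$ is free.
\item[(ii)] On $(b,40)$, the function $ze^{-z}$ is locally Lipschitz, with derivative $(1-z)e^{-z}$ almost everywhere.
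\item[(iii)] On a free open interval in $(b,40)$, the function $G$ is finite and continuous. There $G\le0$ where $z>1$, and $G\ge0$ where $z<1$ and $t<T$.
\item[(iv)] $Z_j\to z$ locally uniformly on free open intervals in $(-\infty,T)$.
\end{enumerate}
\end{lem}
\begin{proof}
\textit{Step 1: convergence.} For $t\le b_j$ we have $Z_j=\theta_j$ and $m_j'=1$. Together with \eqref{ode}, this shows that on compact subsets of $(-\infty,T)$ the functions $Z_je^{m_j}$ are equi-Lipschitz up to a uniformly vanishing error. So a subsequence converges locally uniformly to a locally Lipschitz function $E$, and $E'=e^m$ on $(b,T)$.

If $b$ is finite, then $E=\theta e^m$ on $(-\infty,b)$. If $b=-\infty$, then $|E|\le Z_*e^m\to0$ as $t\to-\infty$. In both cases $E$ is positive and increasing.

Thus $Z_j\to Ee^{-m}$ at the continuity points of $m$, and locally uniformly on free open intervals. Since $\alpha_3\to1$, Lemma \ref{basic}(b) and the third equation give $(Ee^{-m})'=1-m'$ in distributions. Hence $Ee^{-m}=z$ on $(-\infty,T)$ for a suitable $c_0$. This proves (iv) and the boundedness of $z$. Moreover $ze^{-z}=Ee^{-t-c_0}$ is continuous on $(-\infty,T)$, and differentiating it gives (ii) on $(b,T)$.

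\textit{Step 2: the logarithmic term.} Since $z$ is bounded, integration by parts shows that the limit \eqref{G} exists and is continuous on free open intervals. Let $\varphi\ge0$ be a test function supported in such an interval in $(b,40)$. Writing $a$ for $a_j$, put
\[
\psi_j(r)=\frac{\varphi(r)-D_*^a\varphi(r)}a=\int_0^\infty\varphi'(r+s)\,\frac{k_{1-a}(s)-1}a\,ds,
\]
\[
\Lambda_j=\int(m_j'-1)\psi_j-Q_j\int\varphi=\int(r-m_j(r)+c_0)\,\psi_j'(r)\,dr-Q_j\int\varphi .
\]
The functions $\psi_j$ and their derivatives converge locally uniformly, with limit
\[
\psi(r)=-\int_0^\infty\varphi'(r+s)(\log s+\gamma)\,ds .
\]
Also $\psi_j'(r)=O(|r|^{-2-a})$ as $r\to-\infty$, uniformly in $j$. By \eqref{mass}, the region $r<-R$ contributes $O(R^{-1/2}+a)$ to the last expression for $\Lambda_j$. Hence $\Lambda_j\to\int z\psi'-Q\int\varphi$.

Now $\int z\psi'=\lim_{R\to\infty}\int_{-R}^\infty\psi\,(dm-dr)$. The function $\psi$ vanishes to the right of the support of $\varphi$ and equals $\int\varphi(t)(t-r)^{-1}dt$ to the left of it. Further,
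\[
\int_{-R}^\infty\psi\,dr=\int\varphi(t)\big(\log(t+R)+\gamma\big)\,dt .
\]
Therefore $\Lambda_j\to\int\varphi G$.

\textit{Step 3: signs.} Since $\int D_*^a\varphi=0$, we have
\[
a\Lambda_j=\int m_j'\varphi-\int m_j'D_*^a\varphi-q\int\varphi .
\]
If $\varphi$ is supported in $(b,T)$, then \eqref{Xeq}, \eqref{small} and Lemma \ref{basic} give
\[
a\Lambda_j=\int\varphi X_j(1-Z_j)+O(a^2).
\]
As $X_j>0$ there, (iv) yields both sign conditions on $(b,T)$.

If $\varphi$ is supported in $(T,40)$, then for large $j$ Lemma \ref{zero} gives
\[
a\Lambda_j=\int\varphi(t)\Big(\int_{-\infty}^{T_j}X_j(r)\nu_a(t-r)\,dr-q\Big)dt\le0 .
\]
So $G\le0$ on the free interval $(T,40)$, and (iii) follows by continuity.

An atom of $m$ at $T$ would force $G(t)\to+\infty$ as $t\downarrow T$. Hence there is none, $z$ is continuous at $T$, and $z'=1$ after $T$. This completes (ii). Finally, if $b$ is finite, then $z(b)\le z(b-)=\theta<1$ and $ze^{-z}$ is continuous at $b$. Hence $z(b)=\theta$, which completes (i).
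\end{proof}

The shape of $z$ on $[b,40)$ now follows. We have $z(t)-z(s)\le t-s$ for $s<t$, so all jumps go downwards. By continuity of $ze^{-z}$, a jump goes from a peak $P>1$ to the number $w<1$ determined by
\begin{equation}\label{jump}
we^{-w}=Pe^{-P}.
\end{equation}
On an open interval where $z<1$, or where $z>1$, there is therefore no jump. There $z$ is locally Lipschitz and (ii) gives $z'=1$, so the interval is free.

It follows that the set where $z\ne1$ consists of \textit{teeth}, together with an initial rise from $\theta$ to $1$ if $b$ is finite. A tooth starts at a time where $z=1$, rises with slope $1$ to a peak $P$, jumps to $w$, and rises with slope $1$ back to $1$. Its length equals the size $M=P-w$ of its jump. The last tooth may be cut off at time $40$.

We record some elementary consequences of \eqref{jump}:
\begin{equation}\label{num}
\begin{split}
&1-w\le P-1,\qquad\quad w<0.995\ \text{ if }P\ge1.009,\\
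&w<0.04\ \text{ if }P\ge5,\qquad\quad w<0.001\ \text{ if }P\ge10 .
\end{split}
\end{equation}

\subsection{Behavior after a pulse}
Call $\rho$ a \textit{reset} if $\rho=b$ is finite, or if $\rho$ is a jump with peak at least $1.009$. For a reset put $w=z(\rho)$ and $t^*=\rho+1-w$. Then $1-w\ge e^{-22}$, the interval $(\rho,t^*]$ is free, and $z(t^*)=1$. For $t>\rho$, let $G_\rho(t)$ be given by \eqref{G} with $m$ restricted to $(-\infty,\rho]$.

\begin{lem}\label{reset}
Let $\rho\le0$ be a reset, and let $z\le32$ on $(-\infty,\rho]$. Then
\begin{equation}\label{J}
G_\rho(t^*)=\int_0^\infty\frac{z(t^*-s)-(1-s)_+}{s^2}\,ds-L,
\end{equation}
\begin{equation}\label{lip}
G_\rho(t)\ge G_\rho(t^*)-\frac{33\,(t-t^*)}{(1-w)^2}\qquad(t\ge t^*).
\end{equation}
Moreover, one of the following holds.
\begin{enumerate}
\item[(A)] The interval $(\rho,40)$ is free, and $G_\rho(t^*)\le0$.
\item[(B)] The first mass after $\rho$ is an atom of size at least $2\eta$ at a time $\rho'>t^*$, and $G_\rho(t^*)=0$.
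\item[(C)] The interval $(\rho,t^*+3\eta]$ has mass $3\eta$, and $G_\rho(t^*)\ge0$.
\end{enumerate}
\end{lem}
\begin{proof}
The mass of $(t^*-s,t^*)$ is $\mu(s)=s-1+z(t^*-s)$. Integration by parts in \eqref{G} gives \eqref{J}. Since $\mu(s)=0$ for $s<1-w$ and $\mu(s)\le s+31$,
\[
G_\rho(t^*)-G_\rho(t)\le(t-t^*)\int\frac{d\mu(s)}{s^2}\le2(t-t^*)\int_{1-w}^\infty\frac{s+31}{s^3}\,ds,
\]
which gives \eqref{lip}.

If $(\rho,40)$ is free, then $z>1$ after $t^*$, and Lemma \ref{profile}(iii) gives (A).

Otherwise $T>t^*$. Since $z<1$ on $(\rho,t^*)$, we get $G_\rho(t^*)\ge0$. By \eqref{lip} and $99\eta e^{44}<1$, it follows that $G_\rho>-1$ on $[t^*,t^*+3\eta]$. Suppose that a tooth starts at some $s\in(t^*,t^*+3\eta]$. As $z(s)=z(t^*)$, the interval $(t^*,s]$ has mass $s-t^*$. For $t$ slightly larger than $s$ we then have $z(t)>1$ and
\[
G(t)\ge G_\rho(t)+\frac{s-t^*}{t-t^*}>0 .
\]
This contradicts Lemma \ref{profile}(iii). So $t^*$ is the only point of $[t^*,t^*+3\eta]$ at which a tooth can start.

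If a tooth starts at $t^*$, then $G_\rho(t^*)\le0$ as well. This tooth has a jump, because $(\rho,40)$ is not free. If the jump has size at least $2\eta$, we are in case (B). If the jump is smaller, or if no tooth starts at $t^*$, then $z(t^*+3\eta)=1$, and we are in case (C).
\end{proof}

Suppose in addition that $\sigma$ is a marker and $\rho\in[\sigma,\sigma+\eta/2]$. Then $\sigma+\eta$ lies inside the free interval $(\rho,t^*)$. Hence the next marker of the $j$th solution behaves as follows for large $j$.
\begin{itemize}
\item In case (A) it is larger than $39$.
\item In case (B) it converges to $\rho'$.
\item In case (C) its upper limit is at most $t^*+3\eta<\sigma+1.01$.
\end{itemize}
In cases (B) and (C) this marker is less than $T_j$, because $m_j$ continues to increase after it.

\subsection{Proof of Proposition \ref{step}}
\textit{Every marker is a reset.} Let $\sigma'<\sigma$ be consecutive markers. The open interval $(\sigma'+\eta,\sigma)$ has mass at most $\eta$. As $z>0$, we get $z(\sigma-)\ge1.01-2\eta>1.009$. So $z$ is on the rising part of a tooth just before $\sigma$.

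If $\sigma<0$, then (P1) at the earlier index shows that $[\sigma,\sigma+\eta/2]$ has positive mass. Its first mass must be the jump of this tooth, which is a reset. Thus each marker $\sigma<0$, including $b$, has a reset in $[\sigma,\sigma+\eta/2]$. Since $z<1$ at resets and the gaps are at most $30$, we obtain $z\le32$ on $(-\infty,0]$.

Apply Lemma \ref{reset} to these resets. The following gap lies in $[1.01,30]$ and ends at a time $\le0$, so case (B) holds and the next marker is $\rho'$. Consequently every marker, including $0$, is itself a reset. The open interval between consecutive markers $\sigma'<\sigma$ is free, and $G_{\sigma'}$ vanishes at the time where $z$ crosses $1$ in it.

\textit{Properties (P1) and (P2).} If $n_j\ge1$, let $\sigma'$ be the marker before $0$. The atom at $0$ has size at least $0.009>2\eta$, while the $j$th solution has used only the mass $\eta$ of it by time $0$. This gives the first part of (P1) for large $j$. On $(\sigma',0)$ we have $z(t)-(t-\sigma')=z(\sigma')\in(0,1)$, so the second part follows from Lemma \ref{profile}(iv). Property (P2) for large $j$ follows from the three cases above with $\rho=\sigma=0$.

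\textit{Properties (P3) and (P4).} Take $\rho=0$. If $G_0(t^*)>0$, we are in case (C), and $d_{n_j+1}<1.01$ for large $j$. If $G_0(t^*)<0$, we are in case (A), and $d_{n_j+1}>35$ for large $j$. Passing to a subsequence, we may assume that the same hypothesis of (P3) or (P4) holds for all $j$. It remains to find the sign of $G_0(t^*)$.

If $n_j=0$, then $m$ is Lebesgue measure on $(-\infty,0]$, and $G_0(t^*)=-\log(1-\theta)-L$. This equals $22-L>0$ in (P3) and $18-L<0$ in (P4).

Let $n_j\ge1$, and let $d=-\sigma'$ be the last gap. The peak at $0$ is $P=d+z(\sigma')\in(d,d+1)$. Put $M=P-w$. We have $z(t^*-s)=1-s$ for $s<1-w$, and $z(t^*-s)=1-s+M$ for $1-w<s<M$. For $M\ge1$, formula \eqref{J} therefore becomes
\[
G_0(t^*)+L=\frac M{1-w}-\frac1M-\log M+r_0,\qquad0\le r_0\le\frac{32}M .
\]
We evaluate the remaining cases using \eqref{num}.
\begin{itemize}
\item If $d=30$, then $29.9<M<31$. So $G_0(t^*)+L>26>L$.
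\item If $d\in\{5,10\}$, then $4.9<M<11$ and $w<0.04$. So
\[
G_0(t^*)+L<\frac{11}{0.96}+\frac{32}{4.9}<19<L .
\]
\item If $d=1.01$, then the previous gap is long, and $z(\sigma')<0.001$. So $P<1.011$ and $M<0.022$. The previous crossing of the level $1$ is at $t^*-M$, where $G_{\sigma'}$ vanishes. By \eqref{lip} for the reset $\sigma'$,
\[
G_0(t^*)=\frac M{1-w}+G_{\sigma'}(t^*)\ge1-\frac{33\cdot0.022}{0.999^2}>0 .
\]
\end{itemize}
Thus (P1)--(P4) all hold for large $j$, contrary to the choice of the sequence. \qed

\section{Chaos in incommensurate Vallis system}\label{incom}
In this section the parameters are regular and $a<a_0$.

\subsection{Symbolic dynamics}
\begin{thm}\label{symb}
For every $\omega\in\{0,1\}^{\mathbb N}$ there is $\theta_\omega\in\Theta$ whose solution has the following properties.
\begin{enumerate}
\item[(a)] It exists for all $t\ge0$ and satisfies $X>0$ and \eqref{bd}.
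\item[(b)] Every gap $d_{2k-1}$ is long. The gap $d_{2k}$ is long if $\omega_k=1$ and short if $\omega_k=0$.
\item[(c)] If $\omega$ and $\tilde\omega$ differ in one of the first $N$ places, then $|Z-\tilde Z|>1/200$ at some time in $[0,60N]$.
\end{enumerate}
\end{thm}
\begin{proof}
We construct nested compact intervals $\Theta=\Theta_0\supset\Theta_1\supset\cdots$. On $\Theta_n$ the gaps $d_1,\dots,d_n$ will be continuous in $\theta$ and of the prescribed types, and $d_n$ will take both end values of its interval.

Suppose that $\Theta_n$ is given, and let $\theta\in\Theta_n$. Either $X>0$ on $[0,\tau_n+40]$, or $X$ has a first zero there. In the second case $X$ takes negative values immediately afterwards, by Lemma \ref{zero}. In both cases, continuous dependence shows that $m$ depends continuously on the initial value at $\theta$, uniformly on $[0,\tau_n+40]$.

If $d_{n+1}\le35$, then $m'(\tau_{n+1})>0$ by (P2), so $d_{n+1}$ is continuous at $\theta$. If $d_{n+1}>35$, then $m(\tau_n+35)-m(\tau_n+\eta)<\eta$, which is an open condition. Hence $\min(d_{n+1},35)$ is continuous on $\Theta_n$.

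By (P3) and (P4), this function takes a value less than $1.01$ and also the value $35$. So $\Theta_n$ contains two disjoint compact intervals which $d_{n+1}$ maps onto $[1.01,5]$ and $[10,30]$ respectively. We fix such a pair once for each $\Theta_n$, and let $\Theta_{n+1}$ be the one prescribed by (b).

Take $\theta_\omega\in\bigcap_n\Theta_n$. Then (b) holds and $T\ge\tau_n\to\infty$, so Lemma \ref{bounds} gives (a).

To prove (c), suppose that $|Z-\tilde Z|\le1/200$ on $[0,60N]$. We use the second part of (P1) throughout. Suppose that at some time both solutions are in long gaps which began at least $2$ units earlier and end at least $1$ unit later, at times $\tau\le\tilde\tau$ with $\tau\le60N-1$. Then $\tilde\tau-\tau\le2\eta$. Otherwise, at time $\tau+\eta$, one solution would be less than $1+\eta$ and the other greater than $2$. In particular $|\tau_1-\tilde\tau_1|\le2\eta$.

Now let $n=2k-1$ with $k\le N$, and assume $|\tau_n-\tilde\tau_n|\le2\eta$. If $\omega_k=0$ and $\tilde\omega_k=1$, then at $t=\tau_n+8$ we have $Z<7.99$ and $\tilde Z>8-2\eta$, a contradiction. By symmetry, $\omega_k=\tilde\omega_k$. If $k<N$, the observation above, used once or twice, gives $|\tau_{n+2}-\tilde\tau_{n+2}|\le2\eta$. By induction, the first $N$ symbols agree.
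\end{proof}

Returning to the original variables, Theorem \ref{symb} gives Definition \ref{chaos} with $H=60\eps$ and $\delta=\eps_3/200$. \textbf{This proves Theorem \ref{main}.} The entropy of \eqref{vallis} is at least $B^{1/\Sigma}(\log2)/60$.

\subsection{Lyapunov exponent}
In \cite{DD} chaos is detected by a positive Lyapunov exponent. We prove a version of this property in which perturbations may act at all times. Let $J(t)$ be the Jacobian matrix of \eqref{scaled} along a solution, and consider
\begin{equation}\label{var}
D^{\alpha_i}v_i=(J(t)v)_i+g_i(t),\qquad i=1,2,3 .
\end{equation}
Using the maximum norm on $\mathbb R^3$, let $\Phi(t)$ be the supremum of $\max_{[0,t]}|v|$ over all $|v(0)|\le1$ and all continuous $g$ with $|g|\le1$.

\begin{thm}
For at least one of the solutions in Theorem \ref{symb},
\[
\liminf_{t\to\infty}\frac{\log\Phi(t)}t\ge\frac{\log2}{120}.
\]
\end{thm}
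\begin{proof}
Choose $\omega$ by taking, at every even step, the shorter of the two available intervals. Then $\Theta_{2N-1}$ has length at most $2^{-N}$. Let $\tilde\omega$ first differ from $\omega$ in place $N$. The difference $v$ of the two solutions satisfies \eqref{var} with $|v(0)|\le2^{-N}$ and $|g|\le|v|^2$.

Put $\Phi=\Phi(60N)\ge1$ and $V(t)=\max_{[0,t]}|v|$. For $t\le60N$ we have $V\le\Phi\max(2^{-N},V^2)$, and $V(60N)>1/200$. Let $\delta'=\min(1/200,1/(2\Phi))$. Either $\delta'\le2^{-N}$, or the continuous function $V$ takes the value $\delta'$. In both cases $\delta'\le2^{-N}\Phi$. Hence
\[
\Phi(60N)\ge\min\big(2^N/200,\ 2^{(N-1)/2}\big).
\]
The claim follows since $\Phi(t)$ is nondecreasing.
\end{proof}

\section{Conclusions}\label{concl}
We have proved that the incommensurate fractional Vallis system is chaotic at total orders less than $1$, for every $C>0$ and for suitable $B$ and $p$. The lowest total order previously reported for this system, $2.71$, was obtained by simulation. The wind enters the proof through the constant $q$, which must balance the memory of the earlier pulses.

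The result concerns large $B$, with $|p|$ close to $B^{(1+a/\Sigma)/2}/C$. It therefore does not contradict the computations of \cite{DD} at $B=105$ and $B=150$. It shows that the critical order found there is a property of those parameter values and not of the Vallis system itself.

The constants $a_0$, $\kappa$ and $B_0$ have not been evaluated. As with horseshoe theorems in general, we do not claim that the chaotic solutions attract an open set of initial points. We leave open whether chaos occurs at arbitrarily small total order, and what the critical order is in the commensurate case.

\end{document}
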